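\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{kir}{Kirillov Character Formula}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand\Q{{\bf Q}}
\newcommand\Z{{\bf Z}}
\newcommand\R{{\bf R}}
\newcommand\C{{\bf C}}
\newcommand\A{{\bf A}}
\newcommand\Fq{{\bf F}_q}
\newcommand\cO{\mathcal O}
\newcommand\cF{\mathcal F}
\newcommand\cE{\mathcal E}
\newcommand\cT{\mathcal T}
\newcommand\n{\mathfrak n}
\newcommand\pd{\mathfrak p}
\newcommand\ad{\mathfrak a}
\newcommand\g{\mathfrak g}
\newcommand\sS{\mathfrak S}

\begin{document}

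\title{Counting automorphic representations with a small field of rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a number field, other than a
torus. We show that in the family of cuspidal representations of principal
level $\n$, the proportion whose field of rationality has bounded degree
decays like a power of the norm of $\n$. No condition is imposed on the
level. This answers a question of Shin and Templier.
\end{abstract}

\maketitle

\section{Introduction}

We prove that automorphic representations with a field of rationality of
bounded degree are rare, by a power of the level, in the principal
congruence families of any connected reductive group $G$ over a number field
$F$. Throughout, $G$ is not a torus. The {\it field of rationality}
$\Q(\pi)$ of $\pi=\pi_\infty\otimes\pi_f$ is the subfield of $\C$ fixed by
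all $\sigma\in\Aut(\C)$ such that ${}^\sigma\pi_f\simeq\pi_f$.

The problem goes back to Serre [Se]. He showed that the eigenforms on
$\Gamma_0(N)$ with a coefficient field of bounded degree have density zero
when $N$ avoids a fixed prime, and Binder [B1] removed the restriction on
$N$. Shin and Templier [ST1, Theorem 1.7] proved density zero in principal
congruence families of quasi-split classical groups and of unitary groups.
They assume that some fixed prime either does not divide the level or divides
it to an order tending to infinity, and in the first case they save a power of
a logarithm. (They have a stronger bound for levels supported on a fixed
finite set of primes.) In [ST1, \S1.4] they ask whether the hypothesis on the
level can be dropped, noting that it excludes the sequence
$2,\ 2\cdot3,\ 2\cdot3\cdot5,\dots$. They also ask whether, for an arbitrary
reductive group, the members of bounded degree in a family $\cF$ number
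$O(|\cF|^\delta)$ for some $\delta<1$. Binder [B2] settled the first question
for quasi-split unitary groups. See [SS] and [SZ] for other results on the
growth of Hecke fields. We answer both questions affirmatively.

Embed $G$ in $\GL_m$ over $F$. For a non-zero ideal $\n$ of $\cO_F$, let
$K(\n)$ consist of the elements of $G(\A_f)\cap\GL_m(\widehat\cO_F)$ that are
congruent to $1$ modulo $\n$. We write $N$ for the norm of $\n$ and
$\omega(\n)$ for the number of its prime factors. Write
$G(F\otimes\R)=S_G\times G^1$, where $S_G$ is the connected group of real
points of the $\Q$-split part of the center, and $G^1$ is the common kernel of
the absolute values of the rational characters. All cusp forms transform by a
fixed character of $S_G$. Let $K_\infty$ be a maximal compact subgroup of
$G^1$, and let $\Delta=-\sum X_i^2$ be the Laplacian formed from an
orthonormal basis of $\Lie G^1$ for the inner product defined by the Cartan
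involution.

Fix $\kappa>0$. The {\it family} $\cF(\n)$ consists of the cuspidal
representations $\pi$ for which $\Delta$ has an eigenvalue at most $\kappa$ on
$\pi_\infty$. As in [ST1], $\pi$ is counted with the weight
$m(\pi)\dim\pi_f^{K(\n)}$, where $m(\pi)$ is its multiplicity. Let
$\cF^{\le A}(\n)$ be the part of $\cF(\n)$ on which $[\Q(\pi):\Q]\le A$.
Finally, let $d$ be the dimension and $\ell$ the absolute rank of the derived
group of $G$.

\begin{main}
There are constants $b$ and $C$ such that, for all $\n$ and all $A\ge1$,
$$|\cF^{\le A}(\n)|\le C\,(CA^b)^{\omega(\n)}\,(\log 3N)^\ell\,N^{d-1/2}.$$
If $\n$ is square-free, the exponent $d-1/2$ may be replaced by $d-\ell$.
Furthermore, if $\kappa$ is large enough in terms of $G$ then, for fixed $A$
and every $\delta>1-1/(2d)$,
$$|\cF^{\le A}(\n)|=O\bigl(|\cF(\n)|^\delta\bigr),\qquad N\to\infty.$$
\end{main}

The same saving holds in every subfamily of the expected size, and $A$ may
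grow with the level.

\begin{cor}
Fix an ideal $\n_0$. Let $\cF'(\n)$ be a family whose weights are at most a
fixed multiple of those of $\cF(\n\n_0)$, and suppose that
$|\cF'(\n)|\gg_\epsilon N^{d-\epsilon}$ for all $\epsilon>0$. Given
$\epsilon>0$, there exists $\eta>0$ such that the proportion of $\cF'(\n)$ with
$$[\Q(\pi):\Q]\le N^{\eta/\omega(\n)}$$
is $O(N^{-1/2+\epsilon})$. The threshold $N^{\eta/\omega(\n)}$ exceeds a fixed
positive power of $\log N$ when $N$ is large.
\end{cor}

The corollary covers the families of [ST1] and the families with fixed central
character of [B2]. These involve finitely many $\pi_\infty$, and they are
cuspidal because the weight is regular [W]. The ideal $\n_0$ absorbs the local
conditions and the choice of integral model. Their size is proportional to the
volume by the trace formula ([Sh], [ST2, \S9], [B2, \S3]). Our results concern
principal levels. They do not give a power saving for $\Gamma_0(N)$, and we do
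not claim that the exponent is best possible.

The method comes from the descent of the Weil representation by Cliff and
McNeilly [CM]. They observe that a Galois automorphism merely rescales the
additive character $\lambda$ from which the representation is built. When the
scalar is a square, the rescaling can be undone by conjugating with an element
of the group, and this makes the field of definition small. We use this
mechanism in the opposite direction. If the field is small, the rescaling must
be undone by a conjugation, and this is seldom possible.

Here is an outline. If $\tau$ is an irreducible representation of
$K(1)/K(\n)$, we show
\begin{equation}
\sum_{\pi\in\cF(\n)}m(\pi)\,[\pi_f:\tau]\le C(\log3N)^\ell\dim\tau ,
\tag{I}
\end{equation}
each isomorphism class $\pi$ being taken once. It therefore suffices to bound
$\sum(\dim\tau)^2$ over the $\tau$ that occur in representations with a small
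field, which is a local problem. Suppose that $\pd^k$ exactly divides $\n$,
that $k\ge2$, and that $\pd$ lies outside a finite set of bad primes. An
irreducible representation $\rho$ of the first congruence subgroup of the
derived group is built from $\lambda$ and an orbit $\Omega(\rho)$ in the Lie
algebra. If $\sigma$ acts on the $p$-power roots of unity by $s\in\Z_p^*$ then
\begin{equation}
\Omega({}^\sigma\rho)=s\,\Omega(\rho).
\tag{II}
\end{equation}
If $\rho$ occurs in $\pi$ and $\sigma$ fixes $\pi_f$, there are
$X,X'\in\Omega(\rho)$ and $g\in G(F_\pd)$ with
\begin{equation}
sX'=\Ad(g)X.
\tag{III}
\end{equation}
Conjugation preserves the quadratic form $Q(X)=\tr X^2$, whereas $s$
multiplies it by $s^2$. With $\varpi$ a uniformizer, we obtain
\begin{equation}
(s^2-1)\,Q(\varpi^kX)\equiv0\bmod\pd^{k-1}.
\tag{IV}
\end{equation}
This confines $\Omega(\rho)$ to a thin neighborhood of a quadric. When $k=1$,
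the characters of Deligne and Lusztig take the place of the orbits.

The orbit method for compact $p$-adic groups, and the description of
intertwining behind (III), are due to Howe [H]. Ding [D] uses the Galois action
on such orbits to bound dimensions of representations. Section 6 extends to all
groups the kind of depth zero count made for $\GL_n$ in [B2].

\section{Preliminary remarks on congruence subgroups, characters and measures}

The letters $b$ and $C$ denote positive constants that may change from line to
line. They depend only on $F$, the embedding of $G$, and $\kappa$.

Until the end of Section 6, $v$ is a finite place of $F$. Let $\cO$ be the ring
of integers of $F_v$, $\pd=\varpi\cO$ its maximal ideal, $\Fq$ the residue
field, and $p$ the residue characteristic. Set
$$K_0=G(F_v)\cap\GL_m(\cO),\qquad K_k=K_0\cap\bigl(1+\pd^kM_m(\cO)\bigr).$$
Let $Z$ be the identity component of the center of $G$, and put
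$Z_0=Z(F_v)\cap K_0$. We write $\g\subseteq M_m(F_v)$ for the Lie algebra of
the {\it derived} group, and $\Lambda=\g\cap M_m(\cO)$. Since $\g$ is
semisimple and non-zero, $d\ge3$ and the $G$-invariant form $\tr(XY)$ is
non-degenerate on $\g$. Put $Q(X)=\tr X^2$.

We call $v$ {\it good} if the following conditions hold: $p$ is odd and $v$ is
unramified over $\Q$; the closures of $G$, $Z$ and the derived group in
$\GL_m$ are reductive group schemes over $\cO$; the Lie algebra of the first is
the direct sum of the Lie algebras of the other two; and the trace form is
unimodular on $\Lambda$. Only finitely many places are bad, so a constant that
depends on a bad place may be absorbed into $C$.

Given a non-trivial character $\lambda$ of $F_v^+$ and a lattice $L$ in $\g$,
let
$$L^\perp=\{X\in\g:\lambda(\tr XY)=1\text{ for all }Y\in L\}.$$
We fix $\lambda$ so that $\Lambda^\perp\subseteq\Lambda$, with equality when
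$v$ is good.

\begin{lemma}\label{quadric}
For every integer $i$,
$$\vol\{X\in\Lambda:Q(X)\in\pd^i\}\le Cq^{-i}\vol\Lambda.$$
\end{lemma}
\begin{proof}
Take $\vol\Lambda=1$. We first prove the bound for the part of the set lying
in the compact open set $\Lambda\setminus\pd\Lambda$, where we may assume
$i\ge1$. On this set $Q$ is a submersion, so the direct image of Haar measure
has bounded density. This suffices if $v$ is bad. If $v$ is good, $Q$ has at
most $2q^{d-1}$ zeros on $\Lambda/\pd\Lambda$ and the non-zero ones are smooth
points. Hensel's lemma then gives the bound $2q^{-i}$.

By homogeneity, the part lying in $\pd^j\Lambda\setminus\pd^{j+1}\Lambda$ has
volume at most $Cq^{-jd}q^{2j-i}$. Since $d\ge3$, the sum over $j\ge0$ is at
most $2Cq^{-i}$.
\end{proof}

\begin{lemma}\label{normal}
Let $H$ be a normal subgroup of a finite group $\Gamma$, and let $\mathcal S$
be a $\Gamma$-stable subset of $\Irr H$. Then
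$$\sum_{\tau\text{ over }\mathcal S}(\dim\tau)^2
=[\Gamma:H]\sum_{\rho\in\mathcal S}(\dim\rho)^2,$$
where $\tau$ runs over the irreducible representations of $\Gamma$ whose
restriction to $H$ contains a member of $\mathcal S$.
\end{lemma}
\begin{proof}
By Clifford's theorem, all constituents of the restriction of such a $\tau$
lie in $\mathcal S$. Frobenius reciprocity shows that $\tau$ occurs $\dim\tau$
times in the representation induced from
$\bigoplus_{\rho\in\mathcal S}(\dim\rho)\rho$. Now compare dimensions.
\end{proof}

We shall use two elementary facts. Euler's function satisfies
$\varphi(e)\ge\sqrt{e/2}$. A compact abelian group that is topologically
generated by $h$ elements has at most $\sum_{e\le B}e^h\le B^{h+1}$ characters
of order at most $B$.

\section{The Kirillov Orbits}

Let $p_0=p$ if $p$ is odd, and $p_0=4$ if $p=2$. The exponential series maps
$p_0M_m(\cO)$ isometrically onto $1+p_0M_m(\cO)$. A lattice
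$L\subseteq p_0\Lambda$ in $\g$ is called {\it uniform} if
$[L,L]\subseteq p_0L$. In that case $\exp L$ is a uniform pro-$p$ subgroup of
$G(F_v)$ with Lie ring $L$ [DDMS, Chapter 9]. Put $L^\sharp=(2L)^\perp$. The
pairing $\lambda(\tr XY)$ identifies $\g/L^\sharp$ with the dual of $2L$.

\begin{kir}
Let $L$ be a uniform lattice and $\rho$ an irreducible smooth representation
of $\exp L$. There is a set of the form
$\Omega(\rho)=\Ad(\exp L)X_0+L^\sharp$ such that
\begin{equation}\label{kirillov}
\tr\rho(\exp Y)=\frac{\dim\rho}{|\Omega(\rho)/L^\sharp|}
\sum_{X\in\Omega(\rho)/L^\sharp}\lambda(\tr XY),\qquad Y\in2L.
\end{equation}
\end{kir}

For a proof, see [J, \S2] or [BS, \S2]; the original version is in [H]. The
factor $2$ matters only when $p=2$. By Fourier inversion, $\rho$ determines
$\Omega(\rho)$.

From now on,
$$L=p_0\Lambda,\qquad J=\exp L,\qquad
L^\sharp=(2p_0)^{-1}\Lambda^\perp.$$
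The lattice $L$ is uniform and $J$ is normal in $K_0$. If
$\pd^k\subseteq2p_0\cO$ then $J_k=J\cap K_k$ equals $\exp(\pd^k\Lambda)$.

\begin{lemma}\label{plancherel}
Assume $\pd^k\subseteq2p_0\cO$. If $\rho\in\Irr(J/J_k)$ then
$\Omega(\rho)\subseteq\pd^{-k}\Lambda^\perp$. If
$E\subseteq\pd^{-k}\Lambda^\perp$ is stable under $\Ad J$ and under
translation by $L^\sharp$ then
$$\sum_{\substack{\rho\in\Irr(J/J_k)\\ \Omega(\rho)\subseteq E}}(\dim\rho)^2
=[J:J_k]\,\frac{\vol E}{\vol\pd^{-k}\Lambda^\perp}.$$
\end{lemma}
\begin{proof}
The formula for the regular character of $J/J_k$ shows that
$$[J:J_k]^{-1}\sum_\rho\dim\rho\cdot\tr\rho(\exp Y),\qquad Y\in2L,$$
is the characteristic function of $\pd^k\Lambda$. This function is also the
average of $\lambda(\tr XY)$ over $X\in\pd^{-k}\Lambda^\perp/L^\sharp$. The
coefficients in (\ref{kirillov}) are positive, so both assertions follow on
comparing Fourier coefficients.
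\end{proof}

\begin{lemma}\label{intertwine}
Let $\pi$ be an irreducible smooth representation of $G(F_v)$. If $\rho$ and
$\rho'$ are irreducible constituents of $\pi|_J$, there exist
$X\in\Omega(\rho)$, $X'\in\Omega(\rho')$ and $g\in G(F_v)$ such that
$X'=\Ad(g)X$.
\end{lemma}
\begin{proof}
Let $V$ and $V'$ be subspaces affording $\rho$ and $\rho'$. The translates of
$V$ span $\pi$. Hence a $J$-equivariant projection onto $V'$ is non-zero on
$\pi(g)V$ for some $g$. The lattice $L_1=L\cap\Ad(g)L$ is uniform and
$\exp L_1\subseteq J\cap gJg^{-1}$, so $V'$ and $\pi(g)V$ have an irreducible
constituent $\rho_1$ in common under $\exp L_1$.

Decompose the character of $V'$ into irreducible characters of $\exp L_1$, and
apply (\ref{kirillov}) to each of them. No cancellation can occur, hence
$\Omega(\rho_1)\subseteq\Omega(\rho')+L_1^\sharp$. The same argument gives
$\Omega(\rho_1)\subseteq\Ad(g)\Omega(\rho)+L_1^\sharp$. Since
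$$L_1^\sharp=L^\sharp+\Ad(g)L^\sharp,$$
and since $\Omega(\rho)$ and $\Omega(\rho')$ are unions of cosets of
$L^\sharp$, the sets $\Omega(\rho')$ and $\Ad(g)\Omega(\rho)$ meet.
\end{proof}

\section{Action of Galois}

Let $\pi$ be an irreducible smooth representation of $G(F_v)$. We write
$\mathfrak H(\pi)$ for the stabilizer of its isomorphism class in $\Aut(\C)$,
and $\Q(\pi)$ for the fixed field of $\mathfrak H(\pi)$. If $\pi$ is a local
component of an automorphic representation, this field is contained in the
global field of rationality.

\begin{lemma}\label{index}
Suppose $[\Q(\pi):\Q]\le A$.

{\rm(i)} For each $e\ge1$, the image of $\mathfrak H(\pi)$ in $(\Z/e\Z)^*$,
given by its action on the $e$-th roots of unity, has index at most $A$.

{\rm(ii)} The group $Z_0$ acts on $\pi$ by one of at most $CA^b$ characters.
\end{lemma}
\begin{proof}
The subfield of the $e$-th cyclotomic field fixed by the image lies in
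$\Q(\pi)$. This proves (i).

The central character of $\pi$ takes its values in $\Q(\pi)$. If its
restriction to $Z_0$ has order $e$ then $\varphi(e)\le A$, so $e\le2A^2$. The
group $Z_0$ is topologically finitely generated. If $v$ is good, it is an
extension of $Z(\Fq)$ by a free $\Z_p$-module of rank $[F_v:\Q_p]\dim Z$, so
the number of generators is bounded independently of $v$. This proves (ii).
\end{proof}

Given $\sigma\in\Aut(\C)$, let $s(\sigma)\in\Z_p^*$ describe its action on the
roots of unity of $p$-power order.

\begin{lemma}\label{galois}
If $\rho$ is an irreducible smooth representation of $J$ then
$\Omega({}^\sigma\rho)=s(\sigma)\,\Omega(\rho)$.
\end{lemma}
\begin{proof}
The values of $\lambda$ are roots of unity of $p$-power order, so
$\sigma(\lambda(x))=\lambda(s(\sigma)x)$ for $x\in F_v$; compare
[CM, Lemma 11]. The character of ${}^\sigma\rho$ is $\sigma\circ\tr\rho$. It
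remains to apply $\sigma$ to both sides of (\ref{kirillov}).
\end{proof}

\section{The Fundamental Congruence}

Let $\cT_v(k,A)$ be the set of irreducible representations of $K_0/K_k$ that
occur in some irreducible smooth representation $\pi$ of $G(F_v)$ with
$[\Q(\pi):\Q]\le A$. Our local task is to bound
$$D_v(k,A)=\sum_{\tau\in\cT_v(k,A)}(\dim\tau)^2.$$
Let $t\ge0$ be the largest integer such that $p^t\le8A$.

\begin{prop}\label{congruence}
Suppose that $\ad=(2p_0)^{-1}\pd^k$ is contained in $\cO$. If
$[\Q(\pi):\Q]\le A$ and $\rho\in\Irr(J/J_k)$ occurs in $\pi$ then
$$Q(\varpi^kX)\in p^{-t}\ad,\qquad X\in\Omega(\rho).$$
\end{prop}
\begin{proof}
By Lemma \ref{plancherel}, $\varpi^k\Omega(\rho)$ lies in $\Lambda$. It is the
sum of a $J$-orbit and the lattice $\varpi^kL^\sharp\subseteq\ad\Lambda$.
Consequently $Q$ is constant modulo $\ad$ on this set; let $c\in\cO$ be one of
its values.

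Take $\sigma\in\mathfrak H(\pi)$ and put $s=s(\sigma)$. The representation
${}^\sigma\rho$ occurs in ${}^\sigma\pi\simeq\pi$. Lemmas \ref{intertwine} and
\ref{galois} therefore provide $X,X'\in\Omega(\rho)$ and $g\in G(F_v)$ with
$sX'=\Ad(g)X$. Evaluating $Q$ on both sides yields
\begin{equation}\label{fund}
(s^2-1)c\in\ad.
\end{equation}

The group $(\Z/p^{t+1}\Z)^*$ has at most four elements whose square is $1$. If
$s(\sigma)^2\equiv1\bmod p^{t+1}$ for every $\sigma\in\mathfrak H(\pi)$, then
Lemma \ref{index}(i) gives $\varphi(p^{t+1})\le4A$. This implies
$p^{t+1}\le8A$, contrary to the choice of $t$. We may thus choose $\sigma$ so
that $s^2-1$ divides $p^t$, and (\ref{fund}) gives $p^tc\in\ad$.
\end{proof}

\begin{prop}\label{deep}
For every $v$ and every $k\ge1$,
$$D_v(k,A)\le CA^b\,q^{k(d-1)+1}.$$
\end{prop}
\begin{proof}
If $\pd^k\not\subseteq2p_0\cO$ then $v$ is bad and $k$ is bounded, so there is
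nothing to prove. Assume otherwise. Let $H$ be the image of $Z_0\times J$ in
$K_0/K_k$; it is a normal subgroup. We claim that
\begin{equation}\label{size}
[K_0:Z_0J]\,[J:J_k]\le Cq^{kd}.
\end{equation}
Indeed, $Z_0J$ is open in $K_0$, which is enough when $v$ is bad. When $v$ is
good, $Z_0J=Z_0K_1$ has index $|G(\Fq)|/|Z(\Fq)|\le Cq^d$, and
$[J:J_k]=q^{(k-1)d}$.

An irreducible representation of $H$ is given by a character $\zeta$ of $Z_0$
and an element $\rho$ of $\Irr(J/J_k)$, and its dimension is $\dim\rho$.
Suppose it lies under a member of $\cT_v(k,A)$. By Lemma \ref{index}(ii) there
are at most $CA^b$ possibilities for $\zeta$. By Proposition \ref{congruence},
$\Omega(\rho)$ is contained in
$$E=\{X\in\pd^{-k}\Lambda^\perp:Q(\varpi^kX)\in p^{-t}\ad\}.$$
This set is stable under $\Ad J$ and under translation by $L^\sharp$. Lemma
\ref{quadric} gives
$$\frac{\vol E}{\vol\pd^{-k}\Lambda^\perp}
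\le C\,[\Lambda:\Lambda^\perp]\,[\cO:2p_0p^t\cO]\,q^{-k}
\le C(8A)^{[F:\Q]}q^{1-k},$$
since $\Lambda^\perp=\Lambda$ and $2p_0\cO=\pd$ at the good places. Combining
Lemmas \ref{normal} and \ref{plancherel} with (\ref{size}), we obtain
$$D_v(k,A)\le[K_0:Z_0J]\cdot CA^b\cdot[J:J_k]\,
\frac{\vol E}{\vol\pd^{-k}\Lambda^\perp}\le CA^bq^{kd+1-k},$$
as required.
\end{proof}

\section{Representations of Level One}

Proposition \ref{deep} saves nothing when $k=1$, so this case needs its own
argument. In this section $v$ is good, and hence $K_0/K_1=G(\Fq)$. Let $n$ be
the absolute rank of $G$ and $W$ its absolute Weyl group.

We recall some facts from [DL, \S\S4--7]. To a maximal torus $T$ over $\Fq$ and
a character $\theta$ of $T(\Fq)$ is attached a virtual character $R_{T,\theta}$
of degree $\pm|G(\Fq)|_{p'}/|T(\Fq)|$. It satisfies
$\sigma\circ R_{T,\theta}=R_{T,\sigma\circ\theta}$. Every irreducible $\tau$
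occurs in some $R_{T,\theta}$, and $\tau$ determines the geometric conjugacy
class of $(T,\theta)$, which we call the {\it series} of $\tau$. Two pairs are
geometrically conjugate if they become conjugate, over a finite extension,
after composition with the norm. In particular the order of $\theta$ depends
only on the series. If $T_w$ is a torus of type $w\in W$, the regular character
of $G(\Fq)$ is
\begin{equation}\label{regular}
\frac1{|W|}\sum_{w\in W}\ \sum_\theta R_{T_w,\theta}(1)\,R_{T_w,\theta}.
\end{equation}
Finally, let $\tau_1$ be an irreducible representation of a split Levi
subgroup that occurs in the virtual character attached to $(T,\theta)$. Then
all constituents of its Harish-Chandra induction lie in the series of
$(T,\theta)$ [GM, \S3.3].

The next lemma is a consequence of the depth zero theory of [MP]. We include
the short proof.

\begin{lemma}\label{series}
Let $\pi$ be an irreducible smooth representation of $G(F_v)$. All irreducible
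constituents of $\pi^{K_1}$ lie in the same series.
\end{lemma}
\begin{proof}
Let $\tau$ and $\tau'$ be two of them. As in Lemma \ref{intertwine}, there
exist $g\in G(F_v)$ and a non-zero map $\phi:\tau\to\tau'$ such that
$$\phi\,\tau(x)=\tau'(gxg^{-1})\,\phi,\qquad x\in K_0\cap g^{-1}K_0g.$$
By the Cartan decomposition, we may take $g=\mu(\varpi)$ for a cocharacter
$\mu$ defined over $\cO$. Let $MU$ and $MU^-$ be the opposite parabolic
subgroups attached to $\mu$. Then $g$ centralizes $M(\cO)$, and
$$gU(\cO)g^{-1}\subseteq K_1,\qquad g^{-1}U^-(\cO)g\subseteq K_1.$$
It follows that $\phi$ induces a non-zero $M(\Fq)$-map from the
$U(\Fq)$-coinvariants of $\tau$ to the $U^-(\Fq)$-invariants of $\tau'$. Thus
$\tau$ and $\tau'$ occur in Harish-Chandra inductions of one irreducible
representation of $M(\Fq)$, so they have the same series.
\end{proof}

\begin{prop}\label{shallow}
If $v$ is good then $D_v(1,A)\le CA^bq^{d-\ell}$.
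\end{prop}
\begin{proof}
Let $\tau\in\cT_v(1,A)$ occur in $\pi$, where $[\Q(\pi):\Q]\le A$. Suppose that
$\tau$ occurs in $R_{T,\theta}$ and that $\theta$ has order $e$. If
$\sigma\in\mathfrak H(\pi)$ acts on the $e$-th roots of unity by $a$, then
${}^\sigma\tau$ occurs both in $\pi$ and in $R_{T,\theta^a}$. By Lemma
\ref{series}, $(T,\theta)$ and $(T,\theta^a)$ are geometrically conjugate.
After composition with a norm, $\theta$ and $\theta^a$ therefore lie in one
$W$-orbit, which leaves at most $|W|$ possibilities for $a$ modulo $e$. Lemma
\ref{index}(i) gives $\varphi(e)\le A|W|$, and hence
$$e\le B=2A^2|W|^2.$$

Project (\ref{regular}) onto the series of order at most $B$ and evaluate at
the identity. This gives
$$D_v(1,A)\le\frac1{|W|}\sum_{w\in W}\
\sum_{\theta\text{ of order}\le B}R_{T_w,\theta}(1)^2.$$
The group $T_w(\Fq)$ is generated by $n$ elements, so the inner sum has at most
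$B^{n+1}$ terms. As $G$ has $d-\ell$ roots,
$$|G(\Fq)|_{p'}\le2^nq^{n+(d-\ell)/2},\qquad|T_w(\Fq)|\ge(q/2)^n.$$
Each term is thus at most $16^nq^{d-\ell}$, and the proposition follows.
\end{proof}

\section{The Multiplicity of a Type}

In this section we prove (I). The argument is the classical proof that the
cuspidal spectrum is discrete, with attention paid to the dependence on $\tau$.

Restriction to $G(\A)^1$ identifies our cusp forms with cusp forms on
$G(F)\backslash G(\A)^1$, and does not change the action of $G^1\times K(1)$.
Fix an irreducible unitary representation $\tau$ of $K(1)/K(\n)$, with dual
$\tau^\vee$. Let $\cE$ be the space of cusp forms $\phi$ with values in
$\tau^\vee$ that satisfy
$$\phi(xk)=\tau^\vee(k)^{-1}\phi(x),\qquad k\in K(1),$$
and that are finite sums of eigenfunctions of $\Delta$ with eigenvalue at most
$\kappa$. The left side of (I) is at most $\dim\cE$. If
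$|\nabla\phi|^2=\sum|X_i\phi|^2$ then
\begin{equation}\label{energy}
\|\Delta^j\phi\|\le\kappa^j\|\phi\|,\qquad
\|\nabla\phi\|^2\le\kappa\|\phi\|^2,\qquad\phi\in\cE.
\end{equation}

There are finitely many double cosets $G(F)g_iG^1K(1)$ in $G(\A)^1$. On each of
them $\phi$ becomes a function on $G^1$ such that
$\phi(\gamma x)=\tau_i(\gamma)\phi(x)$ for $\gamma$ in the arithmetic group
$\Gamma_i=G(F)\cap g_iK(1)g_i^{-1}$. Here $\tau_i$ is unitary, and is trivial
on the matrices congruent to $1$ modulo $N_0N$ for a fixed integer $N_0$.

We regard $G$ as a group over $\Q$ and use reduction theory
[Bo, \S\S12--15]. Let $UMS$ be the Langlands decomposition in $G^1$ of a
minimal rational parabolic subgroup; note that $\dim S\le\ell$. A Siegel set
has the form
$$\sS=\mathcal C\cdot\{a\in S:\alpha(a)\ge t_0
\text{ for all simple }\alpha\}\cdot K_\infty,$$
with $\mathcal C\subseteq UM$ compact and $t_0>0$. The map from any Siegel set
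to $\Gamma_i\backslash G^1$ has fibers of bounded size, and finitely many
Siegel sets, which we fix, cover all the $\Gamma_i\backslash G^1$. For
$x\in\sS$ let $a$ denote the component of $x$ in $S$, and let $\delta(a)$ be
the determinant of $\Ad(a)$ on $\Lie U$. Haar measure is
$\delta(a)^{-1}du\,dm\,da\,dk$.

\begin{lemma}\label{sup}
If $\phi\in\cE$ and $x\in\sS$ then $|\phi(x)|^2\le C\delta(a)\|\phi\|^2$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be a compact neighborhood of $1$ in $G^1$. The operator
$\Delta$ is elliptic and left invariant. Applying the Sobolev inequality to
each coordinate of $\phi$ and adding the results gives
$$|\phi(x)|^2\le C\sum_{j\le\dim G^1}\int_{x\mathcal B}|\Delta^j\phi|^2 .$$
The sets $a^{-1}\mathcal Ca$ are uniformly bounded, so
$x\mathcal B\subseteq a\mathcal B'$ for a fixed compact set $\mathcal B'$. By
the Iwasawa decomposition there are a fixed compact set $U_1\subseteq U$ and a
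fixed Siegel set $\sS'$ such that
$$x\mathcal B\subseteq(aU_1a^{-1})\,\sS'.$$

Let $U_0$ be a relatively compact fundamental domain for $\Gamma_i\cap U$ in
$U$. The sets $a^{-1}U_0a$ are uniformly bounded. Hence the translates
$\gamma U_0$ that meet $aU_1a^{-1}$ all lie in $aU_2a^{-1}$, for a fixed compact
set $U_2$. Comparing volumes, there are at most $C\delta(a)$ of them. Thus
$x\mathcal B$ is covered by $C\delta(a)$ translates, under $\Gamma_i$, of a
fixed Siegel set. Since $|\Delta^j\phi|$ is $\Gamma_i$-invariant, the lemma
follows from (\ref{energy}).
\end{proof}

\begin{lemma}\label{cusp}
If $\phi\in\cE$, $\alpha$ is a simple root, and $y\ge1$, then
$$\int_{x\in\sS,\ \alpha(a)\ge y}|\phi(x)|^2\,dx\le CN^by^{-2}\|\phi\|^2.$$
\end{lemma}
\begin{proof}
Let $U_\alpha\subseteq U$ be the unipotent radical of the maximal parabolic
subgroup attached to $\alpha$. Choose a rational cocharacter $\mu$ whose
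weights on $\Lie U_\alpha$ are positive. If $\Gamma'$ is a fixed, sufficiently
small arithmetic subgroup of $U_\alpha$, then $\mu(N)\Gamma'\mu(N)^{-1}$
consists of matrices congruent to $1$ modulo $N_0N$. So $\phi$ is left
invariant under this lattice, which has a fundamental domain $\mathcal D$ on
which $\|\log u\|\le CN^b$. As $\phi$ is cuspidal, the average of $\phi(ux)$
over $u\in\mathcal D$ is zero.

Every root in $\Lie U_\alpha$ involves $\alpha$. Consequently
$$\|\Ad(x^{-1})Y\|\le C\alpha(a)^{-1}\|Y\|,\qquad
x\in\sS,\ Y\in\Lie U_\alpha.$$
Differentiating $\phi(\exp(r\log u)x)$ with respect to $r$, we find
$$|\phi(x)-\phi(ux)|\le CN^b\alpha(a)^{-1}
\int_0^1|\nabla\phi(\exp(r\log u)x)|\,dr,\qquad u\in\mathcal D.$$
Average over $u$, apply the Cauchy--Schwarz inequality, and integrate over $x$.
The integral in the lemma is then bounded by
$$CN^{2b}y^{-2}\sup_{u'\in U_\alpha}\int_{u'\sS}|\nabla\phi|^2.$$
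Since $\Gamma_i\cap U_\alpha$ is cocompact in $U_\alpha$, each $u'\sS$ lies in
a $\Gamma_i$-translate of a fixed Siegel set. The last integral is therefore at
most $C\|\nabla\phi\|^2$, and (\ref{energy}) completes the proof.
\end{proof}

\begin{prop}\label{mult}
We have $\dim\cE\le C(\log3N)^\ell\dim\tau$. In particular, {\rm(I)} holds.
\end{prop}
\begin{proof}
Let $\sS(y)$ be the part of $\sS$ on which $\alpha(a)\le y$ for all simple
$\alpha$. By Lemma \ref{cusp} we can choose $y\le CN^b$ so that
$$\tfrac12\|\phi\|^2\le\sum_\sS\int_{\sS(y)}|\phi|^2,\qquad\phi\in\cE.$$
Let $\phi_1,\dots,\phi_h$ be orthonormal in $\cE$. By Lemma \ref{sup}, each of
the $\dim\tau$ coordinates of $\phi(x)$ is a linear functional on $\cE$ of
squared norm at most $C\delta(a)$. Bessel's inequality gives
$$\sum_j|\phi_j(x)|^2\le C\delta(a)\dim\tau.$$
Therefore
$$h\le C\dim\tau\sum_\sS\int_{\sS(y)}\delta(a)\,dx
\le C\dim\tau\,(1+\log y)^{\dim S},$$
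which proves the proposition.
\end{proof}

\section{The Size of the Family}

To compare $\cF^{\le A}(\n)$ with $\cF(\n)$ we need a lower bound for the
latter. We use the familiar device of forcing cuspidality at one place.

In the notation of Section 2, call $\tau\in\Irr(K_0/K_k)$ {\it cuspidal} if it
has no non-zero vector fixed by $K_0\cap U(F_v)$, whenever $U$ is the unipotent
radical of a proper parabolic subgroup over $F_v$.

\begin{lemma}\label{many}
There exists $c>0$ such that, whenever $q^k$ is sufficiently large,
$$\sum_{\tau\text{ cuspidal}}(\dim\tau)^2\ge c\,[K_0:K_k].$$
\end{lemma}
\begin{proof}
It suffices to treat a fixed place with $k$ large, and the good places with $q$
large. At a good place, every parabolic subgroup over $F_v$ extends to one over
$\cO$. We fix there a maximal torus $T$ over $\Fq$ that lies in no proper
parabolic subgroup over $\Fq$, and we let $W_T$ be its rational Weyl group.

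Suppose first that $v$ is good and $k=1$. The characters $\pm R_{T,\theta}$,
with $\theta$ in general position, are irreducible and cuspidal
[DL, 6.8 and 8.3]. There are $(1+O(q^{-1}))\,q^n/|W_T|$ of them. The squares of
their degrees add up to $(1+O(q^{-1}))\,|G(\Fq)|/|W_T|$, as desired.

In the remaining cases $\pd^k\subseteq2p_0\cO$. Let $E$ be the set of
$X\in\pd^{-k}\Lambda^\perp$ such that $X+L^\sharp$ meets no proper parabolic
subalgebra of $\g$. It is stable under $\Ad K_0$. If $\tau$ is not cuspidal,
some constituent $\rho$ of $\tau|_J$ has a vector fixed by
$\exp(2L\cap\Lie U)$, for some $U$ as above. Integrating (\ref{kirillov}) over
$2L\cap\Lie U$ shows that $\Omega(\rho)$ meets
$$(2L\cap\Lie U)^\perp=L^\sharp+(\Lie U)^\perp,$$
and $(\Lie U)^\perp$ is a proper parabolic subalgebra. Hence every $\tau$ lying
over a $\rho$ with $\Omega(\rho)\subseteq E$ is cuspidal. By Lemmas
\ref{normal} and \ref{plancherel}, it remains to bound
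$\vol(\varpi^kE)/\vol\Lambda^\perp$ from below.

If $v$ is fixed, the regular elliptic elements form a non-empty open subset of
$\g$ that is stable under scalars [PR, Theorem 6.21]. It contains a coset
$X_0+\pd^j\Lambda^\perp\subseteq\Lambda^\perp$, and this coset lies in
$\varpi^kE$ for all large $k$. If $v$ is good, $q$ is large and $k\ge2$, then
$\varpi^kE$ contains every element of $\Lambda$ whose reduction is conjugate to
a regular element of $\Lie T$, since such a reduction lies in no proper
parabolic subalgebra over $\Fq$. These elements make up a proportion
$(1+O(q^{-1}))/|W_T|$ of $\Lambda$.
\end{proof}

\begin{prop}\label{lower}
There exists $\kappa_0$ such that, if $\kappa\ge\kappa_0$ and $N$ is
sufficiently large, then $|\cF(\n)|\gg[K(1):K(\n)]$.
\end{prop}
\begin{proof}
If $N$ is large, then $\n$ is exactly divisible by a prime power $\pd_v^k$ to
which Lemma \ref{many} applies. Let $\mathcal V$ be the space of functions on
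$K(1)/K(\n)$ spanned by the matrix coefficients of the irreducible
representations whose component at $v$ is cuspidal. Then
$\dim\mathcal V\ge c\,[K(1):K(\n)]$.

Fix a neighborhood $\mathcal B$ of $1$ in $G^1$ such that
$\mathcal B\times K(1)$ injects into $G(F)\backslash G(\A)^1$. Fix a non-zero
$f\in C_c^\infty(\mathcal B)$ and put
$\kappa_0=\langle\Delta f,f\rangle/\|f\|^2$. For $h\in\mathcal V$, extend
$f\otimes h$ by zero to a function $\phi$ on $G(F)\backslash G(\A)^1$.

We claim that $\phi$ is cuspidal. Let $\phi_U$ be its constant term along a
proper parabolic subgroup with unipotent radical $U$, and let $g\in G(\A)^1$.
The function $x\mapsto\phi_U(gx)$ on the local group $K_0$ is a sum of matrix
coefficients of cuspidal representations. It is also left invariant under
$K_0\cap g_v^{-1}U(F_v)g_v$, so it vanishes. This proves the claim.

Each such $\phi$ satisfies $\langle\Delta\phi,\phi\rangle=\kappa_0\|\phi\|^2$.
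By the min-max principle, $\Delta$ has at least $\dim\mathcal V$ eigenvalues
not exceeding $\kappa_0$ on the cusp forms of level $\n$. On a unitary
representation $\pi_\infty$, the operator $\Delta$ dominates the Laplacian of
$K_\infty$, so these eigenvalues come from a fixed finite set of
$K_\infty$-types. By Harish-Chandra's theorem, the multiplicity of a
$K_\infty$-type in an irreducible representation is bounded in terms of the
type. Hence each $\pi$ accounts for at most $Cm(\pi)\dim\pi_f^{K(\n)}$ of the
eigenvalues, and the proposition follows.
\end{proof}

\section{Proof of the Main Theorem}

Write $\n=\prod\pd_v^{k_v}$. If $\pi\in\cF^{\le A}(\n)$, every irreducible
constituent of $\pi_f^{K(\n)}$ is a tensor product $\bigotimes_{v\mid\n}\tau_v$
with $\tau_v\in\cT_v(k_v,A)$. Multiplying (I) by $\dim\tau$ and summing over
these $\tau$, we obtain
$$|\cF^{\le A}(\n)|\le C(\log3N)^\ell\prod_{v\mid\n}D_v(k_v,A).$$
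If $k\ge2$ then $k(d-1)+1\le k(d-1/2)$, so Proposition \ref{deep} gives
$D_v(k,A)\le CA^bq^{k(d-1/2)}$. If $k=1$ then $D_v(1,A)\le CA^bq^{d-\ell}$. For
good $v$ this is Proposition \ref{shallow}, and for the finitely many bad $v$
it is trivial. As $\ell\ge1$, the first two assertions of the theorem follow.

Since $\omega(\n)=O(\log N/\log\log N)$, any constant raised to the power
$\omega(\n)$ is $O_\epsilon(N^\epsilon)$. For fixed $A$ we thus have
$$|\cF^{\le A}(\n)|\ll_\epsilon N^{d-1/2+\epsilon}.$$
At every place $[K_0:K_k]\ge C^{-1}q^{k\dim G}$. Proposition \ref{lower}
therefore yields, for $\kappa\ge\kappa_0$ and $N$ large,
$$|\cF(\n)|\gg C^{-\omega(\n)}N^{\dim G}\gg_\epsilon N^{d-\epsilon}.$$
The last two displays prove the final assertion of the theorem.

For the corollary, apply the theorem to $\n\n_0$ with
$A=N^{\eta/\omega(\n)}$. Since $\omega(\n\n_0)\le C\omega(\n)$, we have
$A^{b\,\omega(\n\n_0)}\le N^{C\eta}$. The members of $\cF'(\n)$ of degree at
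most $A$ thus have total weight $O(N^{d-1/2+\epsilon/2})$ once $\eta$ is small
enough, and we divide by $|\cF'(\n)|\gg N^{d-\epsilon/2}$. The statement about
the threshold follows from the bound on $\omega(\n)$ above.

\end{document}
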